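\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\LARGE\bf Neumann Laplacians with Prescribed Spectral Type\\[2mm]
in Bounded Plane Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the inverse problem of finding a bounded domain whose Neumann Laplacian is unitarily equivalent to a given operator. Let $\mu$ be a finite Borel measure on $[0,\infty)$ that has an atom at $0$ and whose support contains a half-line. A plane Jordan domain with rectifiable boundary is constructed whose Neumann Laplacian is unitarily equivalent to multiplication by the independent variable in $L^2(\mu)$. The domain is the union of a polygon and countably many chains of rooms and passages, all placed in an arbitrarily small disc. In particular, on the orthogonal complement of the constants the spectrum can be purely absolutely continuous, purely singular continuous, or pure point with a prescribed dense set of eigenvalues. The proof reduces all deviations of a chain from a Jacobi matrix to one analytic function, and compensates this function exactly by changing the lengths of the rooms and passages.
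\end{abstract}

{\bf MSC-classification:} 35P05, 35J25, 35R30, 35B25, 47B36

\tableofcontents

\section{Introduction}

Small cavities attached to a wall through narrow channels can change the acoustics of a room completely. The mathematical form of this fact is that the Neumann Laplacian in a bounded domain with irregular boundary need not have discrete spectrum. The classical examples are the domains of rooms and passages \cite{Am,Fr}. One is thus led to ask which self-adjoint operators occur as Neumann Laplacians of bounded domains.

Several parts of the spectrum are known to be arbitrary. Colin de Verdi\`ere \cite{CdV} prescribed any finite number of the lowest eigenvalues. Hempel, Seco and Simon \cite{HSS} showed that every closed subset of $[0,\infty)$ is the essential spectrum of such an operator. Hempel, Kriecherbauer and Plankensteiner \cite{HKP} prescribed the essential spectrum together with a part of the discrete one. These results are surveyed in \cite{BK}.

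Much less is known about the spectral type. The rooms-and-passages examples of \cite{HSS} have no absolutely continuous spectrum, while Simon's ``jelly roll'' \cite{S1} is a bounded domain whose spectrum has an absolutely continuous component. Other results concern unbounded horns \cite{DS}, graphs and non-compact manifolds \cite{S2}, the Dirichlet problem in unbounded domains \cite{KL}, or general self-adjoint extensions in place of the Neumann condition \cite{ABN}. As far as we know, there was no example of a bounded domain whose Neumann spectrum is, apart from the constants, purely absolutely continuous or purely singular continuous.

Here the whole operator is prescribed up to unitary equivalence. {\it Every nonnegative self-adjoint operator with simple spectrum, which has the eigenvalue $0$ and whose spectrum contains a half-line, is the Neumann Laplacian of a bounded plane Jordan domain} (Theorem~\ref{main}).

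Section~\ref{s2} formulates the problem and comments on it. In Section~\ref{s3} a chain of rooms and passages is compared with a discrete string. Section~\ref{s4} contains the facts on Jacobi matrices that we need, including the formula that compensates an analytic perturbation. In Section~\ref{s5} the inverse problem on finitely many intervals is written as a system of equations for the geometric parameters. Three ways to enlarge a solved system are given in Section~\ref{s6}. In Section~\ref{s7} they are iterated and the main theorem is proved.

\section{Statement of the problem}\label{s2}

The Neumann Laplacian of an open set $\Omega\subset\mathbb R^2$ is the self-adjoint operator in $L^2(\Omega)$ generated by the form $\int_\Omega|\nabla v|^2dx$ on $H^1(\Omega)$.

Let $\Omega_0\subset\{x:\ x_2<0\}$ be the interior of a simple closed polygon, one of whose sides contains an open segment $\Gamma$ of the axis $\{x_2=0\}$. We call $\Omega_0$ the {\it body}, and denote its first positive Neumann eigenvalue by $\lambda_1(\Omega_0)$. Let $\mu$ be a finite Borel measure on $[0,\infty)$ such that
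\begin{equation}\label{hyp}
\mu(\{0\})>0,\qquad \supp\mu\supset[\Lambda,\infty)\quad\text{for some }\ 0\le\Lambda<\lambda_1(\Omega_0).
\end{equation}
For a given $\Lambda$, the last inequality holds if $\Omega_0$ is a small square.

{\sf The problem is to attach to $\Gamma$ a family of small chains of rooms and passages so that the Neumann Laplacian of the resulting domain is unitarily equivalent to multiplication by $t$ in $L^2(d\mu(t))$.}

\subsection{Features of the problem and of the method}

\begin{enumerate}
\item The atom at $0$ is necessary, because constants are eigenfunctions. Some condition at infinity is necessary too. Indeed, the test functions $\chi(x)e^{i\sqrt\lambda x_1}$ with $\chi\in C_0^\infty(\Omega)$ show that every $\lambda\ge1$ lies within $C\sqrt\lambda$ of the spectrum. On $(0,\Lambda)$ the measure is arbitrary.

\item The essential spectrum is stable under compact perturbations, and the absolutely continuous part under trace class ones. The unitary equivalence class has no such stability, however small the perturbation. An asymptotic model is therefore not enough, and all its errors have to be cancelled exactly.

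\item Our model of a chain is a Stieltjes string, which is recovered from its spectral measure in the classical way \cite{GK,T}. In two dimensions, after logarithmic junction layers are included, the error in the interaction of two rooms is essentially bounded by the product of their areas. This is what allows us to collect all errors in one scalar analytic function.

\item The body and the rooms have eigenvalues of their own, which are foreign to $\mu$. Each of them is first split by a resonant room and then replaced by pieces of $\mu$. Earlier pieces are kept intact because they come from a non-degenerate solution of a system of equations. This use of non-degeneracy goes back to \cite{CdV}. Adding pieces one at a time, with summable effect, is a familiar device; see for instance \cite{KL}.

\item We treat only simple spectrum and only plane domains. Higher multiplicities, higher dimensions and supports with gaps extending to infinity are not covered.

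\item Particular choices of $\mu$ in Theorem~\ref{main} give the following statement.

\begin{corollary}\label{cor}
Each of the following properties holds for the Neumann Laplacian $H$ of some bounded plane Jordan domain with rectifiable boundary.
\begin{itemize}
\item[\rm(a)] On functions of mean zero, $H$ is unitarily equivalent to the Neumann operator $-d^2/dx^2$ on the half-line. In particular it is purely absolutely continuous there.
\item[\rm(b)] On functions of mean zero, $H$ has purely singular continuous spectrum $[0,\infty)$, and its spectral type has any prescribed Hausdorff dimension in $[0,1]$.
\item[\rm(c)] $H$ has an orthonormal basis of eigenfunctions, and its eigenvalues are exactly the nonnegative rational numbers, each of them simple.
\item[\rm(d)] The spectrum of $H$ is any prescribed closed subset of $[0,\infty)$ containing $0$ and a half-line.
\end{itemize}
\end{corollary}
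\end{enumerate}

\section{Chains of rooms and passages}\label{s3}

\subsection{Geometry of a chain}

Fix $\nu>0$, a point $z\in\Gamma$, and a half-disc $B\subset\Omega_0$ with centre $z$ and diameter in $\Gamma$. The {\it reference data} of a chain are positive numbers $\varrho$ and $m_j^*,\kappa_j^*$ $(1\le j\le N\le\infty)$ such that, with $s_j:=\sqrt{m_j^*}$,
\begin{equation}\label{ref}
\nu/2\le\kappa_j^*\le2\nu,\qquad s_{j+1}\le s_j/2,\qquad s:=s_1\le\varrho=:s_0 .
\end{equation}
The number $\varrho$ is small in terms of $\nu$ and $B$, and we put $L=(\log(1/\varrho))^{1/2}$. Constants $C$ in this section do not depend on the data (\ref{ref}).

Define $\varepsilon_j\in(0,s_j/6)$ by
\begin{equation}\label{res}
\frac{s_j}{2\varepsilon_j}+\frac1\pi\log\frac{s_{j-1}s_j}{9\varepsilon_j^2}=r_j^*:=\frac1{\kappa_j^*m_j^*}.
\end{equation}
The left side decreases from $+\infty$ to a value below $r_j^*$, so $\varepsilon_j$ exists and is unique. The logarithm is positive, whence $\varepsilon_j\ge\nu s_j^3/4$. The logarithmic term is therefore at most $C\log(1/s_j)\le r_j^*/2$, and so
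\begin{equation}\label{eps}
s_j/(2\varepsilon_j)\ge r_j^*/2,\qquad \nu s_j^3/4\le\varepsilon_j\le2\nu s_j^3 .
\end{equation}
The {\it room} $R_j$ is a square of side $s_j$. The {\it passage} $\Pi_j$ is a rectangle of width $2\varepsilon_j$ and height $s_j$. The {\it chain} $\mathcal C$ is obtained by stacking $\Pi_1,R_1,\Pi_2,R_2,\dots$ upwards from $z$, symmetrically about the vertical line through $z$. We set $R_0=\Omega_0$. Different chains will have disjoint half-discs $B$.

The actual data of the chain are {\it complex} numbers $m_j,\kappa_j$ with
\begin{equation}\label{dev}
|m_j/m_j^*-1|<10^{-2},\qquad|\kappa_j/\kappa_j^*-1|<10^{-2}.
\end{equation}
Put $r_j=1/(\kappa_jm_j)$. Define $\tau=1+3(m_j/m_j^*-1)$ in the middle horizontal third of $R_j$, $\tau=1+2\varepsilon_j(r_j-r_j^*)/s_j$ in $\Pi_j$, and $\tau=1$ elsewhere. Then $|\tau-1|\le1/10$ and $\int_{R_j}\tau\,dx=m_j$. On the body with its chains we use the symmetric bilinear forms
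$$
q(u,v)=\int\big(\tau\,\partial_1u\,\partial_1v+\tau^{-1}\partial_2u\,\partial_2v\big)dx,\qquad
M(u,v)=\int\tau uv\,dx,\qquad T=T(\lambda)=q-\lambda M .
$$
We say that $T$ is invertible on a subspace $W$ if it defines an isomorphism $W\to W^*$.

For real data, let $H$ be the operator generated by $q$ in $L^2(\tau dx)$. By a change of variables, $H$ is the Neumann Laplacian of the domain obtained by stretching each chain vertically with the local factor $\tau$. Complex data serve only to obtain bounds for derivatives from Cauchy's inequalities.

\subsection{Junction-layer functions}

Let $A_j^-\subset R_{j-1}$ be the half-annulus $\varepsilon_j<r<s_{j-1}/3$ about the midpoint of the lower side of $\Pi_j$. Let $A_j^+\subset R_j$ be the half-annulus $\varepsilon_j<r<s_j/3$ about the midpoint of its upper side. Let $\theta_j$ be the continuous function that vanishes on the body side of $A_j^-$, is locally constant outside $A_j^-\cup\Pi_j\cup A_j^+$, and satisfies
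$$
r_j\nabla\theta_j=\pm\tfrac1\pi\nabla\log r\ \ \text{in }A_j^\pm,\qquad
r_j\nabla\theta_j=\big(0,\tau/(2\varepsilon_j)\big)\ \ \text{in }\Pi_j .
$$
By (\ref{res}) and the choice of $\tau$, we have $\theta_j=1$ beyond $A_j^+$. Direct integration gives
\begin{equation}\label{ell}
q(\theta_j,v)=\kappa_jm_j\,\ell_j(v),
\end{equation}
where $\ell_j(v)$ is the sum of three increments of mean values of $v$: from the outer to the inner semicircle of $A_j^-$, from the lower to the upper side of $\Pi_j$, and from the inner to the outer semicircle of $A_j^+$. The functional $\ell_j$ does not depend on $\tau$, and $\ell_j(\theta_i)=\delta_{ij}$.

Let $V^\circ$ be the subspace of $H^1$ on which all $\ell_j$ vanish. For a sequence $X=(X_j)_{j=1}^N$ put $X_0=0$, $\Delta X_j=X_j-X_{j-1}$, and
$$
U_X=\sum_j\Delta X_j\,\theta_j,\quad \overline X=\sum_jX_j1_{R_j},\quad
\|X\|^2=\sum_jm_j^*|X_j|^2,\quad [X]=\sum_j j\,m_j^*|X_j|\le Cs\|X\| .
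$$

\begin{lemma}\label{L1}
If $\|X\|,\|X'\|<\infty$ and $v\in V^\circ$, then
\begin{gather}
\|U_X-\overline X\|_{L^2}\le C[X],\qquad
\Big|M(U_X,U_{X'})-\sum_jm_jX_jX'_j\Big|\le C[X][X'],\label{e1}\\
\|v\|_{L^2(R_j\cup\Pi_j)}\le CjLs_j\|v\|_{H^1}\ \ (j\ge1),\qquad
|M(U_X,v)|\le CL[X]\,\|v\|_{H^1}.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
In $\Pi_j$ we have $|U_X|\le C(|X_j|+|X_{j-1}|)$, and $|\Pi_j|^{1/2}\le Cm_j^*$ by (\ref{eps}). The $L^2$-norm of $\log(a/r)$ over a half-disc of radius $a$ is $Ca$. Hence
$$
\|\theta_j\|_{L^2(R_{j-1})}\le Cm_j^*s_{j-1},\qquad \|1-\theta_j\|_{L^2(R_j)}\le Cm_j^*s_j .
$$
Summation gives the first inequality in (\ref{e1}), and also $\|U_X-X_j\|_{L^2(R_j)}\le Cs_j[X]$. The latter bound implies $|M(\overline{X'},U_X-\overline X)|\le C[X'][X]$, and the second inequality follows.

Let $\bar v_j$ be the mean of $v$ over $R_j$ for $j\ge1$, and let $\bar v_0$ be its mean over the outer semicircle of $A_1^-$. In the plane, the trace and Poincar\'e inequalities bound the difference of two means taken at the same scale by $C\|\nabla v\|_{L^2}$, with $C$ independent of the scale. Thus $\ell_j(v)=0$ gives $|\bar v_j-\bar v_{j-1}|\le C\|\nabla v\|_{L^2}$. The means over concentric semicircles of radii $a<b$ differ by at most $(\log(b/a))^{1/2}\|\nabla v\|_{L^2}$. Hence $|\bar v_0|\le CL\|v\|_{H^1}$ and $|\bar v_j|\le CjL\|v\|_{H^1}$, which bounds $\|v\|_{L^2(R_j)}$.

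For the same reason, the mean $c_j$ of $v$ over the upper side of $\Pi_j$ differs from $\bar v_j$ by at most $C(\log(1/s_j))^{1/2}\|\nabla v\|_{L^2}$. Since $\|v-c_j\|_{L^2(\Pi_j)}\le Cs_j\|\nabla v\|_{L^2}$ and $|\Pi_j|^{1/2}\le Cs_j^2$, we obtain the first inequality in (\ref{e2}). The second one follows from it and (\ref{e1}).
\end{proof}

Formula (\ref{ell}) with $\tau=1$ gives $\sum m_j^*|\ell_j(v)|^2\le C\|\nabla v\|^2_{L^2}$. Since $s_{j+1}\le s_j/2$, the norms $\|X\|$ and $\|\Delta X\|$ are equivalent. Consequently
\begin{equation}\label{split}
H^1=\{U_X:\ \|X\|<\infty\}\oplus V^\circ
\end{equation}
with uniformly bounded projections. By (\ref{ell}) this sum is $q$-orthogonal, and by (\ref{e1})
\begin{equation}\label{k}
\begin{gathered}
T(U_X,U_{X'})=k_\lambda(X,X')+O(|\lambda|[X][X']),\\
k_\lambda(X,X'):=\sum_j m_j\big(\kappa_j\Delta X_j\Delta X'_j-\lambda X_jX'_j\big).
\end{gathered}
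\end{equation}
For real data let $K$ be the self-adjoint operator generated by $k_0$ on the space of functions $\overline X\in L^2(\mathcal C,\tau dx)$. We extend $(K+1)^{-1}$ by zero to the orthogonal complement of that space.

\subsection{Attachment of a small chain}

Let $\Omega$ be the body with finitely many chains, and let $\Omega^+$ be obtained from $\Omega$ by attaching one more chain $\mathcal C$, with half-disc $B$. We say that $v\in H^1(\Omega)$ {\it lives in} $B$ if $v=0$ in $\Omega\setminus B$. Let $W\subset H^1(\Omega)$ be the common kernel of a family, possibly empty, of real bounded functionals that vanish on functions living in $B$. Put
$$
W^+=\{v\in H^1(\Omega^+):\ v|_\Omega\in W\},\qquad W^\circ=W^+\cap V^\circ .
$$
A functional $F\in W^*$ is {\it regular} if there is $\xi\in L^2(B)$ such that $F(v)=\int_B\xi v\,dx$ for all $v$ living in $B$. Its {\it size} is $\|F\|+\|\xi\|_{L^2}$. It acts on $W^+$ by restriction. We denote by $u_F$, $u_F^\circ$, $u_F^+$ the solutions of $T(u,\cdot)=F$ in $W$, $W^\circ$, $W^+$, respectively. In $L^2$-estimates, functions on $\Omega$ are extended by zero.

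\begin{lemma}\label{L2}
Suppose that $|\lambda|\le C_0$ and that $T$ has on $W$ an inverse of norm at most $C_0$. Let $F,F'$ be regular functionals of size at most $1$. For small $\varrho$ the following hold, with constants depending on $C_0$.

{\rm(a)} $T$ has a uniformly bounded inverse on $W^\circ$, and
$$
|F'(u_F^\circ)-F'(u_F)|\le Cs^{3/2},\qquad
\Big|M(U_X,u_F^\circ)-u_F(z)\sum_jm_jX_j\Big|\le C\varrho^{1/2}[X].
$$

{\rm(b)} If $k_\lambda$ also has an inverse of norm at most $C_0$, then $T$ is invertible on $W^+$, and
$$
|F'(u_F^+)-F'(u_F)|\le Cs^{3/2},\qquad\|u_F^+-u_F\|_{L^2(\Omega^+)}\le CLs .
$$

{\rm(c)} For real data, $\big\|(H^++1)^{-1}-(H+1)^{-1}\oplus(K+1)^{-1}\big\|\le CLs$, where $H^+$ is the operator on $\Omega^+$.
\end{lemma}

\begin{proof}
(a) The function $u=u_F$ satisfies $-\Delta u-\lambda u=\xi$ in $B$, with the Neumann condition on the diameter. By even reflection it is bounded in $H^2$, and hence in $W^{1,4}\cap C^{1/2}$, on the concentric half-disc of half the radius.

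Let $\chi$ be a cutoff function equal to $1$ for $|x-z|\le\varepsilon_1$ and to $0$ for $|x-z|\ge2\varepsilon_1$, with $|\nabla\chi|\le C/\varepsilon_1$. Set $\tilde u=u+\chi\,(u(z)-u)$ in $\Omega$ and $\tilde u=u(z)$ in $\mathcal C$. Then
$$
\|\tilde u-u\|_{H^1(\Omega)}\le C\varepsilon_1^{1/2}\le Cs^{3/2},\qquad
c:=\ell_1(\tilde u)=O(\varrho^{1/2}),\qquad \hat u:=\tilde u-c\,\theta_1\in W^\circ .
$$
Note that $\theta_1=U_X$ for $X=(1,1,\dots)$, and that $[X]\le Cs^2$ for this $X$. For $v\in W^\circ$, (\ref{ell}) and (\ref{e2}) give
\begin{equation}\label{resid}
T(\hat u,v)-F(v)=T|_\Omega(\tilde u-u,v)-\lambda u(z)\int_{\mathcal C}\tau v\,dx+c\lambda M(\theta_1,v)
=O(s^{3/2})\|v\|_{H^1},
\end{equation}
because $L^2\le\log(1/s)$.

Given $v\in W^\circ$, apply (\ref{resid}) to a normalized multiple of the functional $\int_\Omega\bar v\,(\cdot)\,dx$, where $\bar v$ is the complex conjugate. This yields $\|v\|_{L^2(\Omega)}\le C\|Tv\|+Cs^{3/2}\|v\|_{H^1}$, the norm of $Tv$ being taken in $(W^\circ)^*$. In addition,
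$$
\|v\|_{L^2(\mathcal C)}\le CLs\|v\|_{H^1},\qquad \|v\|_{H^1}^2\le C|T(v,\bar v)|+C\|v\|_{L^2}^2 .
$$
Therefore $\|v\|_{H^1}\le C\|Tv\|$. As $T$ is symmetric, it is invertible on $W^\circ$.

Now (\ref{resid}) gives $\|u_F^\circ-\hat u\|_{H^1}\le Cs^{3/2}$. Since $F'(\theta_1)=O(s^2)$, the first estimate follows, and so does $\|u_F^\circ-u_F\|_{L^2(\Omega^+)}\le Cs$. By Lemma~\ref{L1},
$$
M(U_X,u_F^\circ-\hat u)=O(Ls^{3/2}[X]),\qquad M(U_X,\theta_1)=O([X]).
$$
The function $U_X-\overline X$ is supported in a set of area $O(\varrho^2)$ on which $\tilde u$ is bounded. Hence $M(U_X,\tilde u)=u(z)\sum m_jX_j+O(\varrho[X])$. This proves the second estimate.

(b) In the decomposition $W^+=\{U_X\}\oplus W^\circ$, the diagonal blocks of $T$ are uniformly invertible by (\ref{k}) and (a). The off-diagonal blocks are $O(Ls)$ by (\ref{e2}). Also $F(U_X)$ and $F'(U_X)$ are $O(s\|X\|)$. Thus $u_F^+=U_X+u_F^\circ+v$ with $\|X\|\le CLs$ and $\|v\|_{H^1}\le CL^2s^2$, and (b) follows from (a).

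(c) Take $W=H^1(\Omega)$ and $\lambda=-1$. Right-hand sides supported in $\Omega$ are covered by (b). For a unit vector $\xi\in L^2(\mathcal C)$, the functional $M(\xi,\cdot)$ has norm $O(Ls)$ on $V^\circ$, and $M(\xi,U_X)=M(\xi,\overline X)+O(s\|X\|)$. The same block structure shows that the solution is $(K+1)^{-1}\xi+O(Ls)$ in $L^2$.
\end{proof}

\section{Jacobi matrices and matching of spectral measures}\label{s4}

Let $0<w\le\nu/1000$, let $I\subset[\nu-w,\nu+w]$ be a compact interval, possibly a point, and let $\omega$ be a probability measure on $I$. We write $G_\omega(\lambda)=\int(t-\lambda)^{-1}d\omega(t)$, and similarly for other measures.

We use the standard correspondence between compactly supported measures and Jacobi matrices \cite[Ch.~2]{T}. Our Jacobi matrices have diagonal entries $a_0,a_1,\dots$ and off-diagonal entries $-b_1,-b_2,\dots$ Let $J^*$ be the one for which $G_\omega=(J^*-\lambda)^{-1}_{00}$. Removing its first row and column gives
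\begin{equation}\label{strip}
1/G_\omega(\lambda)=a_0^*-\lambda-G_\sigma(\lambda),\qquad a_0^*=\int t\,d\omega ,
\end{equation}
where $\sigma$ is a positive measure on $I$ of mass $(b_1^*)^2$. Let $N\in\{0,1,\dots,\infty\}$ be the number of points in $\supp\sigma$. The indices of $J^*$ run from $0$ to $N$, and terms with larger indices are omitted below. We have $a_j^*\in I$ and $0<b_j^*\le w$.

\subsection{The string of a perturbed measure}

For real $g\in L^\infty(\sigma)$ of small norm, let $J'$ be the Jacobi matrix with entries $a_j$, $-b_{j+1}$ $(j\ge1)$, and let $b_1>0$ be the number, such that
$$
G_{(1+g)\sigma}(\lambda)=b_1^2\,(J'-\lambda)^{-1}_{11}.
$$
The spectrum of $J'$ lies in $I$. A star always marks values at $g=0$.

\begin{lemma}\label{L3}
There is an absolute constant $\delta_0>0$ with the following property. The functions $a_j,b_j$ $(j\ge1)$ extend holomorphically to the complex ball $\|g\|<\delta_0$. There are holomorphic functions $\kappa_j,\rho_j$ in this ball, positive for real $g$, such that
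\begin{equation}\label{string}
a_j=\kappa_j+b_{j+1}^2/\kappa_{j+1},\qquad\rho_j=\rho_{j-1}b_j/\kappa_j\quad(j\ge1),\qquad\rho_0=1 .
\end{equation}
Moreover $\kappa_j^*\in I$ and, with absolute constants, $a_j-a_j^*=O(w\|g\|)$, while each of $b_j/b_j^*$, $\kappa_j/\kappa_j^*$, $\rho_j/\rho_j^*$ equals $1+O(\|g\|)$.
\end{lemma}

\begin{proof}
Let $\|g\|\le1/2$ and $0\le n<N$. By the Lax--Milgram lemma there is a unique monic polynomial $\pi_n$ of degree $n$ orthogonal to lower degrees for the bilinear form of $(1+g)\sigma$. It is holomorphic in $g$, and
\begin{equation}\label{pin}
\|\pi_n-\pi_n^*\|_{L^2(\sigma)}\le2\|g\|\,\|\pi_n^*\|_{L^2(\sigma)} .
\end{equation}
Put $h_n=\int\pi_n^2(1+g)d\sigma$, so that $h_n/h_n^*=1+O(\|g\|)$. The usual formulas
$$
b_1\cdots b_{n+1}=\sqrt{h_n},\qquad a_{n+1}-\nu=h_n^{-1}\int(t-\nu)\pi_n^2(1+g)\,d\sigma
$$
give the extension of $a_j,b_j$ and their estimates.

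The ratio $|\pi_{i+1}^*(0)/\pi_i^*(0)|$ is a quotient of consecutive principal minors of $J'^*$, so it belongs to $I$. Hence the values at $0$ of the orthonormal polynomials of $\sigma$ increase in modulus by a factor at least $(\nu-w)/w\ge2$ from one degree to the next. Expanding $\pi_n-\pi_n^*$ in these polynomials and using (\ref{pin}), we get $|\pi_n(0)-\pi_n^*(0)|\le2\|g\|\,|\pi_n^*(0)|$. Therefore
$$
\rho_{n+1}:=\frac{(-1)^n}{\pi_n(0)\sqrt{h_n}}\int\frac{\pi_n(t)^2}{t}\,(1+g)\,d\sigma
\qquad\text{and}\qquad \kappa_j:=\frac{b_j\rho_{j-1}}{\rho_j}
$$
are holomorphic, are positive for real $g$, and obey the stated estimates.

Let $g$ be real. Since $\pi_n$ is orthogonal to $(\pi_n(t)-\pi_n(0))/t$, we have
$$
\rho_{n+1}=(-1)^nh_n^{-1/2}\int t^{-1}\pi_n(1+g)\,d\sigma .
$$
This says that $(\rho_j)_{j\ge1}=b_1J'^{-1}e_1$. Thus $a_j\rho_j=b_j\rho_{j-1}+b_{j+1}\rho_{j+1}$, which is (\ref{string}). The same equations show that $1/\kappa_j$ is the first diagonal entry of the inverse of $J'$ restricted to indices $\ge j$, so $\kappa_j\in I$. For complex $g$, (\ref{string}) follows by analytic continuation.
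\end{proof}

\subsection{Reduction to a scalar function}

Let $J$ be a complex Jacobi matrix with $|a_j-\nu|\le2w$ $(j\ge0)$ and $0<|b_j|\le2w$. Put
$$
D=\operatorname{diag}(d_j),\qquad d_0=1,\qquad d_j=b_1\cdots b_j/(12w)^j .
$$
Let $\mathsf p_j,\mathsf q_j$ solve $Z_{j+1}=(a_j-\lambda)Z_j-b_j^2Z_{j-1}$ with $\mathsf p_0=1$, $\mathsf p_1=a_0-\lambda$ and $\mathsf q_0=0$, $\mathsf q_1=-1$. For $|\lambda-\nu|\le3w$, induction gives $|\mathsf p_j|\le(6w)^j$ and $|\mathsf q_j|\le(6w)^{j-1}$. Define a vector $P$ and a symmetric matrix $S$ by
$$
P_j=\mathsf p_j/(12w)^j,\qquad S_{ij}=\mathsf p_i\mathsf q_j/(12w)^{i+j}\quad(i\le j).
$$
In $\ell^2$ we then have
\begin{equation}\label{PS}
P_0=1,\qquad\|P\|\le2,\qquad S_{00}=0,\qquad\|S\|\le1/w .
\end{equation}
For a symmetric operator $Y=Y(\lambda)$ with $\|Y\|<w/100$ we set
\begin{equation}\label{f}
\widetilde P=(1-SY)^{-1}P,\qquad f(\lambda)=a_0-\lambda-P^{\top}Y\widetilde P .
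\end{equation}
Note that $|\widetilde P_0-1|\le2/99$.

\begin{lemma}\label{L4}
Let $a_0$ and $g$ be real, and let the other entries of $J$ be those of Lemma~\ref{L3}. If $\lambda\notin\mathbb R$, $|\lambda-\nu|\le3w$, and $E=J-\lambda-DYD$ is invertible, then
$$
DE^{-1}D=(1-SY)^{-1}S+\frac{\widetilde P\widetilde P^{\top}}{f-G_{(1+g)\sigma}} .
$$
\end{lemma}

\begin{proof}
Let $G=(J-\lambda)^{-1}_{00}$, so that $1/G=a_0-\lambda-G_{(1+g)\sigma}$. The Green matrix of $J$ is
$$
(J-\lambda)^{-1}_{ij}=\frac{\mathsf p_i\,(G\mathsf p_j+\mathsf q_j)}{(b_1\cdots b_i)(b_1\cdots b_j)}\qquad(i\le j).
$$
Thus $D(J-\lambda)^{-1}D=S+GPP^\top$. By the resolvent identity, $\mathcal K=DE^{-1}D$ satisfies $\mathcal K=(S+GPP^\top)(1+Y\mathcal K)$. Hence
$$
\mathcal K=(1-SY)^{-1}S+G\widetilde P\beta,\qquad \beta:=P^\top(1+Y\mathcal K).
$$
Substituting the first equality into the second gives $(1-GP^\top Y\widetilde P)\beta=\widetilde P^\top\ne0$. The formula follows.
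\end{proof}

\subsection{The matching condition}

The next lemma tells how $\sigma$ must be changed when $a_0^*-\lambda$ in (\ref{strip}) is replaced by an arbitrary analytic function.

\begin{lemma}\label{L5}
Let $f$ be holomorphic near $I$, and put
\begin{equation}\label{gamma}
\gamma(\lambda)=\int\frac{f(\lambda)-f(t)}{t-\lambda}\,d\omega(t).
\end{equation}
If $\int f\,d\omega=0$, then $f-G_{\gamma\sigma}=\gamma/G_\omega$ at the points outside $I$ where $f$ is defined.
\end{lemma}

\begin{proof}
By definition $fG_\omega=\gamma+G_{f\omega}$, so $f-\gamma/G_\omega=G_{f\omega}/G_\omega$. The right side is holomorphic in $\mathbb C\setminus I$, and it tends to $0$ at infinity because $\int f\,d\omega=0$. By (\ref{strip}) the left side equals $f-(a_0^*-\lambda)\gamma+\gamma G_\sigma$. This differs from $G_{\gamma\sigma}$ by a function holomorphic near $I$. Thus $G_{f\omega}/G_\omega-G_{\gamma\sigma}$ is entire and vanishes at infinity, so it is zero.
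\end{proof}

\section{Operator formulation of the inverse problem}\label{s5}

A {\it block} is the part of the construction responsible for one interval. It consists of data $(I,\nu,w,\omega)$ as in Section~\ref{s4}, a fixed number $m_0>0$, a chain, and coordinate functionals $y=(y_j)_{j=0}^N$ on $H^1$. For $j\ge1$ the chain has the numbers $\kappa_j$ of Lemma~\ref{L3}, and $\sqrt{m_j}=\sqrt{m_0}\,\rho_j$. There are two kinds of blocks.

\begin{itemize}
\item A {\it free block} has rooms numbered $0,\dots,N$, so the numbering of Section~\ref{s3} is shifted by one. Its parameters are $g$ and a number $\alpha$ with $|\alpha|<w$. We set
$$
a_0=a_0^*+\alpha,\qquad\kappa_0=a_0-b_1^2/\kappa_1,\qquad y_j=\sqrt{m_j}\,(\ell_0+\dots+\ell_j).
$$
Here $\kappa_0^*=1/(J^*)^{-1}_{00}\in I$. For $y\in\ell^2$ we put $X_j=y_j/\sqrt{m_j}$ and $Z_y=U_X$.

\item An {\it anchored block} has rooms $1,\dots,N$, and no chain if $N=0$. Its parameter is $g$. It also carries a nonzero real function $\psi\in C_0^\infty(\Omega_0)$ that vanishes in the half-disc of its chain. We set $a_0=\nu+b_1^2/\kappa_1$ and
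$$
y_0(v)=\int\psi v\,dx,\qquad y_j=\sqrt{m_j}\,\big(y_0/\sqrt{m_0}+\ell_1+\dots+\ell_j\big).
$$
For $y\in\ell^2$ we put $X_j=y_j/\sqrt{m_j}-y_0/\sqrt{m_0}$ and $Z_y=y_0\psi/\|\psi\|_{L^2}^2+U_X$.
\end{itemize}

The reference data are those with $g=0$, $\alpha=0$. We decrease $\delta_0$ so that (\ref{dev}) and the bounds $|a_j-\nu|\le2w$, $|b_j|\le2w$ always hold. In both cases the function $Z_y$ has coordinates $y$, and the common kernel $W$ of the $y_j$ does not depend on the parameters.

By (\ref{string}), $\sqrt{m_j}=\sqrt{m_0}\,d_j(12w)^j/(\kappa_1\cdots\kappa_j)$. This gives the key inequalities
\begin{equation}\label{key}
[X]\le C\sqrt{m_0}\,\|Dy\|\ \ \text{(free block)},\qquad
[X]\le C\sqrt{m_0}\,\frac w\nu\,\|Dy\|\ \ \text{(anchored block)}.
\end{equation}
By (\ref{ell}) and (\ref{e2}), the functional $F_y=T(Z_y,\cdot)|_W$ therefore satisfies
\begin{equation}\label{Fy}
\|F_y\|_{W^*}\le C\|Dy\|
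\end{equation}
for $\lambda$ in a bounded set, with $C$ depending on the block.

If $T(\lambda)$ is invertible on $W$, its Schur complement $E(\lambda)$ is defined by
\begin{equation}\label{E}
y'^{\top}E(\lambda)y=T(Z_y,Z_{y'})-F_{y'}\big((T|_W)^{-1}F_y\big).
\end{equation}
This expression does not change if $Z_y$ is replaced by another function with the same coordinates. We define the matrix $Y$ by $E=J-\lambda-DYD$, and then $f$ and $\gamma$ by (\ref{f}) and (\ref{gamma}).

A {\it configuration} is the body together with finitely many blocks, whose intervals $I$ are pairwise disjoint, and finitely many {\it auxiliary rooms}. An auxiliary room is a chain with one room, and its parameters are $m_1,\kappa_1$. The collection $p$ of all parameters ranges over an open subset of a complex Banach space. The entries of $Y$ are holomorphic in $(p,\lambda)$. Hence $Y$ is holomorphic as an operator on any open set where it is uniformly bounded.

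\begin{definition}
A configuration is {\rm tuned} at a real point $p^\circ$ if the following two conditions hold.
\begin{itemize}
\item[\rm(T1)] For each block there is a complex neighbourhood of $\{p^\circ\}\times I$ in which $|\lambda-\nu|<3w$, the form $T(\lambda)$ is invertible on $W$, $\|Y\|<w/100$, and $|\gamma-1|<1/2$.
\item[\rm(T2)] The point $p^\circ$ solves the system $\mathcal F(p)=0$ formed by the equations
\begin{equation}\label{sys}
\int f\,d\omega=0,\qquad 1+g-\gamma=0\ \ \text{in }L^\infty(\sigma)
\end{equation}
of all the blocks, and the derivative $\mathcal F'(p^\circ)$ is invertible.
\end{itemize}
\end{definition}

Let $H$ be the operator of a tuned configuration at $p=p^\circ$. For each block put
\begin{equation}\label{phi}
\zeta_j=T(-1)^{-1}(d_jy_j)\in H^1,\qquad\varphi_I=(H+1)1_I(H)\zeta_0 .
\end{equation}

\begin{prop}\label{P1}
{\rm(a)} Let $O\supset I$ be an open interval such that {\rm(T1)} holds near $\{p^\circ\}\times\overline O$. Then $H$ has no spectrum in $O\setminus I$. The vector $\varphi_I$ is cyclic for $H$ in the range of $1_I(H)$, and its spectral measure lies between $\omega/2$ and $4\omega$.

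{\rm(b)} Outside the intervals of the blocks, the spectrum of $H$ consists of eigenvalues of finite multiplicity, with finitely many in any bounded set.
\end{prop}

\begin{proof}
(a) Let $\mathsf E$ be the spectral resolution of $H$. For non-real $\lambda$ near $O$, the form $T(\lambda)$ is invertible on both $H^1$ and $W$. Hence $E$ is invertible, and
$$
(DE^{-1}D)_{ij}=d_id_j\,y_i\big(T(\lambda)^{-1}y_j\big)=\int\frac{(t+1)^2}{t-\lambda}\,d\langle\mathsf E(t)\zeta_j,\zeta_i\rangle .
$$
By Lemmas~\ref{L4} and \ref{L5} and by (\ref{sys}), the left side is the sum of $\widetilde P_i\widetilde P_j\gamma^{-1}G_\omega$ and a function holomorphic across $O$. The Stieltjes inversion formula gives
$$
(t+1)^2\,d\langle\mathsf E(t)\zeta_j,\zeta_i\rangle=\widetilde P_i(t)\widetilde P_j(t)\,\gamma(t)^{-1}d\omega(t)\qquad\text{on }O .
$$
The case $i=j=0$ gives the bounds for the spectral measure of $\varphi_I$. Computing the norm of the difference shows that $1_O(H)\zeta_j=(\widetilde P_j/\widetilde P_0)(H)1_I(H)\zeta_0$. So all the vectors $1_O(H)\zeta_j$ lie in the cyclic subspace of $\varphi_I$.

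Let $\mathcal N$ be the orthogonal complement of this subspace in the range of $1_O(H)$. It reduces $H$. For $v\in\mathcal N$ we have $d_jy_j(v)=\langle(H+1)v,\zeta_j\rangle=0$, so $\mathcal N\subset W$. If $\mathcal N\ne\{0\}$, there are $t\in\overline O$ and unit vectors $v_n\in\mathcal N$ with $(H-t)v_n\to0$. This contradicts the invertibility of $T(t)$ on $W$. Thus $\mathcal N=\{0\}$, and (a) is proved.

(b) Apply (\ref{split}) to all chains at once. By (\ref{e2}) and Rellich's theorem, the intersection of the spaces $V^\circ$ is compactly embedded in $L^2$. Also $[X]\to0$ when $X\to0$ weakly. By Lemma~\ref{L1}, $T(\lambda)$ is therefore a compact perturbation of the direct sum of a coercive form and the forms $k_\lambda$ of the chains. For the chain of a block, $k_\lambda$ is $J-\lambda$ or $J'-\lambda$ in the variables $\sqrt{m_j}X_j$, so it is Fredholm for $\lambda\notin I$. Hence the essential spectrum lies in the union of the intervals. By (a), the other eigenvalues do not accumulate at them.
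\end{proof}

Positive eigenvalues outside the intervals of the blocks will be called {\it stray}. They are counted with multiplicity.

\section{Extensions of a tuned configuration}\label{s6}

\subsection{Common part of the constructions}

We shall use the following form of the inverse function theorem. Let $\mathcal G_0$ and $\mathcal G$ be bounded holomorphic maps, real at real points, on a ball about $0$ in a Banach space. Suppose that $\mathcal G_0(0)=0$ and that $\mathcal G_0'(0)$ is invertible.
\begin{itemize}
\item[(IF)] If $\eta=\sup\|\mathcal G-\mathcal G_0\|$ is small enough, then $\mathcal G$ has a real zero of norm $O(\eta)$ at which $\mathcal G'$ is invertible. The constants depend only on the radius, on $\sup\|\mathcal G_0\|$ and on $\|\mathcal G_0'(0)^{-1}\|$.
\end{itemize}
Indeed, by Cauchy's inequalities the map $x\mapsto x-\mathcal G_0'(0)^{-1}\mathcal G(x)$ is a contraction of a smaller ball.

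In each construction below, one chain is attached to a configuration tuned at $p^\circ$, and its number $\varrho$ tends to $0$. The point of attachment $z$ can be taken in any prescribed open segment of $\Gamma$ that is disjoint from the diameters of the old half-discs. We take the new half-disc $B$ with diameter in that segment, and so small that all functions $\psi$ in use vanish in $B$.

In each case the new form $k_\lambda$ will be uniformly invertible for $\lambda$ near the intervals of the retained old blocks. For such a block $Z_y$ vanishes in $B$, so $F_y$ is regular. By (\ref{Fy}), (\ref{E}) and Lemma~\ref{L2}(b),
\begin{equation}\label{old}
\text{$Y$, $f$, $\gamma$ and the left sides of (\ref{sys}) change by $O(s^{3/2})$.}
\end{equation}
This holds in a fixed neighbourhood of $\{p^\circ\}\times I$, uniformly in the new parameters. In particular, (T1) persists there.

We shall find new tuned points whose old components tend to $p^\circ$. Put
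$$
\mathcal R=\tau^{1/2}(H+1)^{-1}\tau^{-1/2}.
$$
This is a self-adjoint contraction in the unweighted space $L^2(\Omega)$, and it is locally Lipschitz in the real parameters. We regard $\varphi_I$ and $(K+1)^{-1}$ as transferred to the unweighted space in the same way. A superscript $+$ refers to the new tuned configuration. Lemma~\ref{L2}(c) gives
\begin{equation}\label{conv}
\big\|\mathcal R^+-\mathcal R\oplus(K+1)^{-1}\big\|\to0,\qquad\text{and moreover}\qquad\|\varphi_I^+-\varphi_I\|_{L^2}\to0
\end{equation}
for every retained block. To see the second relation, replace $(t+1)1_I(t)$ in (\ref{phi}) by a fixed continuous function supported in $O$, as Proposition~\ref{P1} allows. Approximate it uniformly by polynomials in $(t+1)^{-1}$, and apply Lemma~\ref{L2}(b) to $\zeta_0$.

Call $\Lambda_*>0$ a {\it regular level} if it lies neither in the spectrum nor in an interval of a block. By (\ref{conv}), each isolated eigenvalue of $H$ that stays away from the spectrum of $K$ gives rise to nearby eigenvalues of $H^+$ of the same total multiplicity. The rest of the spectrum of $H^+$ in $[0,\Lambda_*]$ approaches the old intervals or the spectrum of $K$. By Proposition~\ref{P1}, no stray eigenvalue appears near a retained interval. None appears near the simple eigenvalue $0$ either. So, to count the stray eigenvalues below $\Lambda_*$, it remains to look near the spectrum of $K$.

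\subsection{Insertion of an interval}

\begin{prop}\label{P2}
Let $(I,\nu,w,\omega)$ be as in Section~\ref{s4}, with $I$ disjoint from the spectrum of $H$ and from the old intervals. For all small $m_0$, a free block with these data can be added so that the new configuration is tuned. Relations {\rm(\ref{conv})} hold as $m_0\to0$. The number of stray eigenvalues below a given regular level outside $I$ is unchanged.
\end{prop}

\begin{proof}
Take $\varrho=s=\sqrt{m_0}$. Restrict $(\alpha,g)$ to a fixed ball so small that $J-\lambda$ is uniformly invertible near the old intervals. This is possible because $\|J-J^*\|\le|\alpha|+Cw\|g\|$. By (\ref{string}), $k_\lambda(X,X')=y'^\top(J-\lambda)y$.

Near $\{p^\circ\}\times I$ the old form $T$ is invertible on $H^1(\Omega)$. By Lemma~\ref{L2}(a), the new form is uniformly invertible on $V^\circ$, which is the space $W$ of the new block. From (\ref{k}), (\ref{e2}), (\ref{key}) and (\ref{E}) we get $\|Y\|\le CL^2m_0\to0$. Hence $f=a_0^*+\alpha-\lambda+o(1)$ and $\gamma=1+o(1)$, and (T1) holds in a fixed neighbourhood.

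By (\ref{old}), the left side of the enlarged system converges uniformly to $(\mathcal F(p),\alpha,g)$. So (IF) provides a tuned point converging to $(p^\circ,0,0)$. The spectrum of $K$ approaches $I$, and by Proposition~\ref{P1} a fixed neighbourhood of $I$ contains no stray eigenvalue.
\end{proof}

\subsection{A chain in resonance with an eigenvalue}

Let $\nu>0$ be an isolated eigenvalue of $H$ of finite multiplicity $n$. Eigenfunctions are real-analytic in the stretched domain, which is connected. So a nonzero eigenfunction cannot vanish in $\Omega_0$. By uniqueness in the Cauchy problem, it cannot vanish on a segment of $\Gamma$ that belongs to the boundary.

We may therefore choose $z$ in the prescribed segment, and a real orthonormal basis $\phi_1,\dots,\phi_n$ of the eigenspace, such that
$$
c:=\phi_1(z)>0,\qquad\phi_2(z)=\dots=\phi_n(z)=0 .
$$
Choose real $\psi_i,\chi_i\in C_0^\infty(\Omega_0)$ with $\int\psi_i\phi_k\,dx=\int\psi_i\chi_k\,dx=\delta_{ik}$, and take $B$ disjoint from their supports. Let $W$ be the common kernel of the coordinates $\eta_i(v)=\int\psi_iv\,dx$. The form $T(\nu)$ is symmetric and Fredholm, and $W$ is a complement of its kernel. Hence $T$ is invertible on $W$ for $(p,\lambda)$ near $(p^\circ,\nu)$.

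Let $v_\eta$ be the function with coordinates $\eta$ that is $T$-orthogonal to $W$. The Schur complement is given by $\eta'^\top\Phi\,\eta=T(v_\eta,v_{\eta'})$. At $(p^\circ,\nu)$ we have $v_\eta=\sum\eta_i\phi_i$, so $\Phi=0$ and $\partial_\lambda\Phi=-1$ there. Thus
\begin{equation}\label{Phi}
\Phi(p,\lambda)=\nu-\lambda+\mathcal A(p-p^\circ)+O\big(|\lambda-\nu|^2+\|p-p^\circ\|^2\big),
\end{equation}
where $\mathcal A$ is a bounded linear map into the symmetric $n\times n$ matrices.

\begin{lemma}\label{L6}
Let $w\to0$, and attach at $z$ a chain with $\varrho=\sqrt w$ and $s=O(w)$. For $\|p-p^\circ\|+|\lambda-\nu|=O(w)$, the form $T$ is invertible on $W^\circ$. In the coordinates $\eta$ and $X_j=\ell_1+\dots+\ell_j$, its Schur complement equals
\begin{multline*}
\eta'^\top\Phi\,\eta+\sum_j\kappa_jm_j\Delta X_j\Delta X_j'-\lambda\sum_jm_j(X_j+c\eta_1)(X_j'+c\eta_1')\\
+O(w^{5/4})\Big(|\eta|+\frac{[X]}w\Big)\Big(|\eta'|+\frac{[X']}w\Big).
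\end{multline*}
\end{lemma}

\begin{proof}
Invertibility follows from Lemma~\ref{L2}(a). Put $\chi_\eta=\sum\eta_i\chi_i$ and $F=T(\chi_\eta,\cdot)$, which is a regular functional. Then $v_\eta=\chi_\eta-u_F$. The function $v_\eta^\circ=\chi_\eta-u_F^\circ$ belongs to $V^\circ$ and is $T$-orthogonal to $W^\circ$. We compute the Schur complement on $v_\eta^\circ+U_X$. By Lemma~\ref{L2}(a),
\begin{align*}
T(v_\eta^\circ,v_{\eta'}^\circ)&=\eta'^\top\Phi\,\eta+O(w^{3/2}|\eta||\eta'|),\\
T(v_\eta^\circ,U_{X'})&=\lambda M(u_F^\circ,U_{X'})=-\lambda v_\eta(z)\sum_jm_jX_j'+O(w^{1/4}|\eta|[X']).
\end{align*}
Local elliptic regularity and holomorphy give $v_\eta(z)=c\eta_1+O(w|\eta|)$. By (\ref{k}) and (\ref{e2}), the remaining part of the Schur complement is $k_\lambda(X,X')+O(L^2[X][X'])$. It remains to note that $\lambda c^2\eta_1\eta_1'\sum m_j=O(w^2|\eta||\eta'|)$.
\end{proof}

An anchored block with $I=\{\nu\}$, and hence $N=0$, will be called a {\it marked eigenvalue}. For such a block $f=E$, and (\ref{sys}) is the single equation $f(\nu)=0$.

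\begin{prop}\label{P3}
Let $\nu$ be a stray eigenvalue. For all small $w$, an auxiliary room and two marked eigenvalues $\nu\pm w$ can be added so that the new configuration is tuned. Relations {\rm(\ref{conv})} hold as $w\to0$. The number of stray eigenvalues below a given regular level $\Lambda_*>\nu$ decreases by one.
\end{prop}

\begin{proof}
Attach one room with $\kappa_1=\nu+w\alpha$ and $\sqrt{m_1}=w(1+\beta)/(\nu c)$. Here $\alpha,\beta$ lie in a small fixed ball, and the reference values are $\alpha=\beta=0$. Put
$$
p=p^\circ+w\tilde p,\qquad\lambda=\nu+w\tilde\lambda,\qquad y_1=\sqrt{m_1}\,(X_1+c\eta_1).
$$
Then $[X]\le Cw(|y_1|+|\eta|)$. By Lemma~\ref{L6} and (\ref{Phi}), the Schur complement in the coordinates $(\eta,y_1)$, divided by $w$, converges locally uniformly to $\mathcal M-\tilde\lambda$, where
$$
\mathcal M=\begin{pmatrix}\mathcal A\tilde p&-(1+\beta)e_1\\-(1+\beta)e_1^\top&\alpha\end{pmatrix}.
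$$
For $\tilde p=0$ this matrix has the simple eigenvalues $\alpha/2\pm\sqrt{(1+\beta)^2+\alpha^2/4}$, and its other eigenvalues are $0$. The Jacobian of these two eigenvalues with respect to $(\alpha,\beta)$ is invertible at the origin.

For $(\tilde p,\alpha,\beta)$ in a small fixed ball, the determinant of the Schur complement therefore has simple zeros $\tilde\lambda_\pm$ near $\pm1$. They are holomorphic in the parameters and converge uniformly to the corresponding eigenvalues of $\mathcal M$. By (\ref{old}), the left side of the old system, divided by $w$, converges uniformly to $\mathcal F'(p^\circ)\tilde p$. So (IF) gives a non-degenerate real solution, tending to $0$, of the old system together with the equations $\tilde\lambda_\pm=\pm1$.

At this solution $\nu_\pm=\nu\pm w$ are simple isolated eigenvalues of $H^+$. Mark each of them, choosing $\psi$ so that its integral against the normalized real eigenfunction is $1$. By (\ref{Phi}), applied to the new domain with $n=1$, we have $Y=0$ and $\gamma=1$ at the marked point. This gives (T1). The function $f(\nu_\pm)$ of the parameters is $\tilde\lambda_\pm\mp1$ times a non-vanishing holomorphic factor. This gives (T2).

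By (\ref{conv}), $H^+$ has $n+1$ eigenvalues near $\nu$. Two of them are marked, and $n-1$ are stray.
\end{proof}

\begin{prop}\label{P4}
Let $\nu$ be a marked eigenvalue. For small $w$ put $I=[\nu-w^2,\nu+w^2]$, and let $\omega$ be any probability measure on $I$ other than a point mass. The marked eigenvalue can be replaced by an anchored block $(I,\nu,w,\omega)$ so that the new configuration is tuned. Relations {\rm(\ref{conv})} hold as $w\to0$. The number of stray eigenvalues below a given regular level is unchanged.
\end{prop}

\begin{proof}
By Proposition~\ref{P1}, $\nu$ is simple and isolated. The function $\psi$ of its block is not orthogonal to $\phi_1$, because $T(\nu)$ is invertible on $W$. Rescale $\psi$ so that $\int\psi\phi_1dx=1$, and use it as $\psi_1$. This only multiplies one equation of $\mathcal F=0$ by a constant, and that equation becomes $\Phi(p,\nu)=0$.

Take the anchored block with this $\psi$ and with $m_0=c^{-2}$, and attach its chain at $z$ with $\varrho=\sqrt w$. Since $b_1^*\le w^2$, we have $s=O(w^2)$. Also $\|J'-\nu\|\le6w$, so $k_\lambda$ is uniformly invertible near the other intervals. Now $\eta=y_0$ and $X_j+c\eta=y_j/\sqrt{m_j}$. By (\ref{string}), the two sums in Lemma~\ref{L6} together equal
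$$
y'^\top(J-\lambda)y-(\nu-\lambda)y_0y_0' .
$$
Put $p=p^\circ+w\tilde p$, with $\tilde p$ in a fixed ball on which $|\mathcal A\tilde p|\le1/200$. Lemma~\ref{L6}, (\ref{key}) and (\ref{Phi}) give
$$
Y=-w\,(\mathcal A\tilde p)\,e_0e_0^\top+O(w^{5/4})\qquad\text{for }|\lambda-\nu|\le3w ,
$$
uniformly in $\omega$ and $g$. Since $P_0=1$ and $S_{00}=0$, it follows from (\ref{PS}) and (\ref{f}) that
$$
f=\nu-\lambda+w\mathcal A\tilde p+O(w^{5/4}).
$$
Hence $\int f\,d\omega=w\mathcal A\tilde p+O(w^{5/4})$. By Cauchy's inequality, $\gamma=1+O(w^{1/4})$ for $|\lambda-\nu|\le2w$. In particular, (T1) holds for $|\lambda-\nu|<2w$.

Divide by $w$ all equations of the new system except the new equation $1+g-\gamma=0$. By (\ref{old}), the left side of the resulting system is $(\mathcal F'(p^\circ)\tilde p,\,g)+O(w^{1/4})$. So (IF) gives a tuned point with $p-p^\circ=O(w^{5/4})$.

By Lemma~\ref{L2}(c), the first norm in (\ref{conv}) is then $O(w^{5/4})$. The spectrum of $K$ lies in $I$. Thus the spectrum of $H^+$ in a fixed neighbourhood of $\nu$ lies in $(\nu-w,\nu+w)$. By Proposition~\ref{P1} it lies in $I$, so no stray eigenvalue appears.
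\end{proof}

\section{Construction of the domain}\label{s7}

\begin{theorem}\label{main}
Let $\Omega_0$ and $\mu$ satisfy the assumptions of Section~\ref{s2}, and let $z_0\in\Gamma$, $\delta>0$. There is a Jordan domain $\Omega_\mu\supset\Omega_0$ with rectifiable boundary such that $\Omega_\mu\setminus\Omega_0\subset\{|x-z_0|<\delta\}$ and the Neumann Laplacian of $\Omega_\mu$ is unitarily equivalent to multiplication by $t$ in $L^2(d\mu(t))$.
\end{theorem}

\begin{proof}
{\bf I. The sequence of configurations.} Fix open segments $\Gamma_k\subset\Gamma$ with disjoint closures, which lie within $\delta/2$ of $z_0$ and converge to $z_0$. The $k$-th chain will be attached on $\Gamma_k$, with $\varrho\le2^{-k}\delta/10$.

Call a block {\it final} if $\omega=\mu|_I/\mu(I)$. We construct tuned configurations $\mathfrak C_n$, all of whose blocks are final, such that for $n\ge1$
\begin{equation}\label{goal}
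\text{all stray eigenvalues exceed }\max(n,\Lambda),\qquad
\mu\Big((0,\infty)\setminus\bigcup I\Big)<\frac1n .
\end{equation}
The configuration $\mathfrak C_0$ is the body alone. Its stray eigenvalues exceed $\Lambda$ by (\ref{hyp}). Every extension will be taken so small that this property is kept.

Given $\mathfrak C_{n-1}$, choose a regular level $\Lambda_*>\max(n,\Lambda)$ with $\mu([\Lambda_*,\infty))<1/(2n)$. It stays regular under small extensions. If there is a stray eigenvalue $\nu<\Lambda_*$, apply Proposition~\ref{P3} to it. Then apply Proposition~\ref{P4} to each of the two marked eigenvalues, with $\omega=\mu|_I/\mu(I)$. This is possible because they lie in $(\Lambda,\infty)\subset\supp\mu$. All blocks are final again, and there is one stray eigenvalue fewer below $\Lambda_*$. After finitely many repetitions none is left.

The open set $(0,\Lambda_*)\setminus\bigcup I$ is now free of spectrum. Choose in it finitely many disjoint compact intervals of positive $\mu$-measure that cover it up to a set of measure less than $1/(2n)$. Cutting at points that are not atoms, we can make the length of each interval less than $1/1000$ of its left endpoint. Insert these intervals one after another by Proposition~\ref{P2}. This gives $\mathfrak C_n$.

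\medskip
{\bf II. Passage to the limit.} Number all the extensions consecutively. Let $\Omega_k$, $\tau_k$, $\mathcal R_k$, $\varphi_{I,k}$ be the reference domain, the weight, the resolvent and the cyclic vectors after $k$ extensions. We count $I=\{0\}$ as a final block, with $\omega$ the unit point mass and $\varphi_{I,k}$ the positive normalized multiple of $\tau_k^{1/2}$.

Once step $k$ is complete, we may prescribe any $\eta_k\in(0,2^{-k})$. By (\ref{conv}), the next extension can be chosen so that $|\tau_{k+1}-\tau_k|\le\eta_k$ on $\Omega_k$ and
\begin{equation}\label{small}
\|\mathcal R_{k+1}v-\mathcal R_kv\|\le\eta_k\|v\|\quad(v\in L^2(\Omega_k)),\qquad
\|\varphi_{I,k+1}-\varphi_{I,k}\|\le\eta_k
\end{equation}
for all final blocks present at step $k$.

Let $\Omega_\infty=\bigcup\Omega_k$ and $\tau=\lim\tau_k$, so that $|\tau-1|\le1/10$. Let $\Omega_\mu$ be obtained from $\Omega_\infty$ by stretching the chains with the factor $\tau$. The $k$-th chain has height at most $5\varrho$. It replaces a subsegment of $\Gamma_k$ by a simple arc of length $O(2^{-k})$ lying over $\Gamma_k$. Hence $\partial\Omega_\mu$ is a rectifiable Jordan curve, and $\Omega_\mu\setminus\Omega_0$ lies in the required disc.

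Let $H$ be the Neumann Laplacian of $\Omega_\mu$, transferred unitarily to the unweighted space $L^2(\Omega_\infty)$, and let $\mathcal R=(H+1)^{-1}$. For $v\in L^2(\Omega_j)$ and $k\ge j$, the functions $\tau_k^{-1/2}\mathcal R_kv$ are bounded in $H^1(\Omega_k)$. Extend them and their gradients by zero. Every compact subset of $\Omega_\infty$ lies in some $\Omega_k$, so any weak limit consists of a function in $H^1(\Omega_\infty)$ and its gradient. Passing to the limit in the integral identity, with test functions restricted from $H^1(\Omega_\infty)$, we identify this function as $\tau^{-1/2}\mathcal Rv$.

The sequence $\mathcal R_kv$ is Cauchy by (\ref{small}), so it converges to $\mathcal Rv$. All these operators are contractions, and $\mathcal R_k$ preserves $L^2(\Omega_k)$. Therefore
\begin{equation}\label{pow}
\|\mathcal R^lv-\mathcal R_k^lv\|\le l\,\|v\|\sum_{i\ge k}\eta_i\qquad(v\in L^2(\Omega_k),\ l\ge1).
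\end{equation}

For each final block put $\varphi_I=\lim\varphi_{I,k}$. By (\ref{pow}), its spectral measure is the weak limit of those of $\varphi_{I,k}$. By Proposition~\ref{P1}, it lies between $\omega/2$ and $4\omega$. So on the cyclic subspace $\mathcal H_I$ of $\varphi_I$ the operator $H$ is unitarily equivalent to multiplication by $t$ in $L^2(I,\mu)$. The sets $I$ are disjoint, and by (\ref{goal}) they exhaust $\mu$. Consequently the subspaces $\mathcal H_I$ are orthogonal, and on $\mathcal H=\bigoplus\mathcal H_I$ the operator $H$ is unitarily equivalent to multiplication by $t$ in $L^2(\mu)$.

\medskip
{\bf III. Completeness.} It remains to choose the numbers $\eta_k$ so that $\mathcal H=L^2(\Omega_\infty)$. When $\mathfrak C_n$ has been constructed, fix a dense sequence in the unit ball of $L^2$ over its reference domain. Let $\mathcal S_n$ consist of the first $n$ members of each of the sequences fixed for $\mathfrak C_1,\dots,\mathfrak C_n$.

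Suppose that $\mathfrak C_n$ is reached at step $k$, and let $v\in\mathcal S_n$. The spectral component of $\mathcal R_kv$ in $(n,\infty)$ has norm at most $1/(n+1)$. By (\ref{goal}) and Proposition~\ref{P1}, the component in $[0,n]$ belongs to the sum of the cyclic subspaces of the vectors $\varphi_{I,k}$. So there are finitely many polynomials $\pi_{I,v}$ such that
$$
\Big\|\mathcal R_kv-\sum_I\pi_{I,v}(\mathcal R_k)\varphi_{I,k}\Big\|<\frac1n .
$$
By (\ref{small}) and (\ref{pow}), if $\sum_{i\ge k}\eta_i$ is small enough, then
$$
\Big\|\mathcal Rv-\sum_I\pi_{I,v}(\mathcal R)\varphi_I\Big\|<\frac2n\qquad\text{for all }v\in\mathcal S_n .
$$
We impose this on all later steps. Each $\eta_i$ is thereby subject to only finitely many conditions, all known before it is chosen.

It follows that $\mathcal Rv\in\mathcal H$ for every $v\in\bigcup\mathcal S_n$. These vectors are dense in the unit ball of $L^2(\Omega_\infty)$, and $\mathcal R$ has dense range. Hence $\mathcal H=L^2(\Omega_\infty)$.
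\end{proof}

To obtain Corollary~\ref{cor}, add a unit atom at $0$ to the following measures. For (a), take $e^{-t}dt$. For (b), take a continuous singular measure of the required dimension on $[0,1]$, and sum its affine copies on all rational intervals of $[0,\infty)$ with positive summable weights. For (c) and (d), put positive summable masses at the nonnegative rationals, or at a countable dense subset of the given closed set.

\end{document}
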